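\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\St}{\operatorname{St}}

\title{Collapsing CAT(0) complexes one facet at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiprasito and Benedetti proved that $\CAT(0)$ simplicial complexes with convex vertex stars are collapsible. We give a short proof without discrete Morse theory: if the facets are listed by distance from a point, then each meets the union of its predecessors in a cone. The proof also covers
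\begin{compactenum}[\rm (1)]
\item $\CAT(k)$ complexes, with the usual radius bound when $k>0$, and
\item polytopal complexes, after one further lemma about a single polytope.
\end{compactenum}
\end{abstract}

\section{Introduction}

A complex is \emph{collapsible}, in the sense of Whitehead \cite{Whitehead}, if repeated removal of free faces reduces it to a vertex. The dunce hat shows that this is stronger than being contractible \cite{Zeeman}. It is therefore natural to ask which geometric reasons for contractibility also force collapsibility. Convexity in $\mathbb{R}^3$ is one such reason, by a theorem of Chillingworth \cite{Chillingworth}. Crowley \cite{Crowley} found that the $\CAT(0)$ condition is another, for $3$-dimensional pseudomanifolds built from regular simplices. Adiprasito and Benedetti \cite{AB} extended her result to all dimensions, and the purpose of this note is to give a simpler proof of their theorem.

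\begin{mainthm}[Corollary~\ref{cor:main}; {\cite[Theorem 1]{AB}}]\label{main:1}
A finite simplicial complex is collapsible if it carries a polyhedral $\CAT(0)$ metric in which the star of every vertex is convex.
\end{mainthm}

Here is the idea. Fix a point $o$ and list the facets by increasing distance from $o$, breaking ties arbitrarily. Let $F$ be a facet, $p$ a point of $F$ nearest to $o$, and $G$ an earlier facet. If $p\notin G$, walk from $p$ towards a point of $G$ nearest to $o$. The distance to $o$ drops at once, and we stay in the star of $F\cap G$. So we enter an earlier facet that contains both $p$ and $F\cap G$. It follows that $F$ meets the union of the earlier facets in a cone, and a simplex collapses onto such a cone.

The same reasoning gives the general form of the theorem.

\begin{mainthm}[Theorems~\ref{thm:simplicial} and~\ref{thm:polytopal}; {\cite[Theorems 3.2.1 and 3.2.8]{AB}}]\label{main:2}
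Let $C$ be a finite polytopal complex with a $\CAT(k)$ metric in which the star of every face is convex. If $k>0$, suppose that $C$ lies in an open ball of radius $\pi/(2\sqrt{k})$. Then $C$ is collapsible.
\end{mainthm}

In Theorem~\ref{main:2} the metric need not be polyhedral. We use polyhedrality, which is the setting of the proofs in \cite{AB}, only to pass from vertex stars to all stars (Lemma~\ref{lem:stars}).

We know of two earlier proofs. Both are in \cite{AB}, and both reappear in the extension to locally finite complexes by Adiprasito and Funar \cite{AF}.
\begin{compactenum}[(a)]
\item The simplicial proof builds a matching recursively from the nearest points of all stars. It then shows that the matching is well defined and acyclic, determines the critical faces \cite[Theorem 3.1.3]{AB}, and applies Forman's discrete Morse theory \cite{Forman}.
\item The polytopal proof removes the farthest facets first, using Bruggesser--Mani shellings \cite{BM}. It is an induction in which one must show, after each removal, that the distance function still has a unique local minimum on every star of the remaining complex.
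\end{compactenum}
Proof (b) is the closest to ours, and we owe to it the base point and the order of removal. What we add is Lemma~\ref{lem:key}, which describes how each facet is attached and uses convexity only in the original complex. There is then no matching to analyse and no geometric invariant to carry through the collapses. We need neither general position nor uniqueness of nearest points, and in the simplicial case we need no shelling theorem. The whole simplicial argument consists of Lemmas~\ref{lem:balls}, \ref{lem:simplex} and~\ref{lem:key}.

The step that replaces $G$ by a better earlier facet is modelled on the usual way of checking a shelling, cf.\ \cite[Lecture 8]{Ziegler}. Sweeping arguments for collapsibility go back at least to Wegner \cite{Wegner}. They have been applied to nerves of convex covers of convex sets in $\mathbb{R}^d$ by Chen, Frick and Shiu \cite{CFS}, by Jeffs and Novik \cite{JN}, and, with a growing sphere, by Attali, Lieutier and Salinas \cite{ALS}. Nearest points and strict convexity of balls are also used, for another purpose, to exhaust buildings in \cite{CLT}.

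\section{Basic notions}

\subsection{Polytopal complexes and their metrics}

A \emph{polytopal complex} $C$ is a finite collection of polytopes, together with their faces, glued so that any two meet in a common, possibly empty, face. We identify $C$ with its underlying space, which we assume nonempty. The \emph{facets} of $C$ are its maximal faces; they need not have equal dimensions. The \emph{star} $\St\sigma$ of a face $\sigma$ is the union of the facets containing $\sigma$. In particular $\St\emptyset=C$. The \emph{carrier} of a point $p$ is the face that has $p$ in its relative interior. Every face containing $p$ contains the carrier of $p$.

All metrics on $C$ are assumed to be geodesic and to induce the usual topology. A metric is \emph{polyhedral} if it is the length metric obtained by gluing euclidean, hyperbolic or spherical polytopes along isometries of their faces, each spherical polytope lying in an open hemisphere. A complex with such a metric is called \emph{intrinsic} in \cite{AB}.

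\subsection{CAT(k) spaces and convexity}

A \emph{segment} is a shortest path. A set is \emph{convex} if any two of its points are joined by a segment inside it. Put $R_k=\pi/(2\sqrt{k})$ for $k>0$, and $R_k=\infty$ for $k\le0$. A geodesic space is $\CAT(k)$ if, in each geodesic triangle of perimeter less than $4R_k$, distances are at most the corresponding distances in the triangle with the same side lengths in the model plane of curvature $k$; see \cite[Chapter II.1]{BH}. We need the standard fact that small balls are strictly convex.

\begin{lemma}\label{lem:balls}
Let $o,p,q$ be points of a $\CAT(k)$ space with $p\ne q$ and $d(o,q)\le d(o,p)<R_k$. Then $d(o,x)<d(o,p)$ for every interior point $x$ of a segment from $p$ to $q$.
\end{lemma}

\begin{proof}
The triangle $opq$ has perimeter at most $4\,d(o,p)<4R_k$. In the model plane, discs of radius less than $R_k$ are strictly convex, so the comparison points satisfy $d(\bar o,\bar x)<d(\bar o,\bar p)=d(o,p)$. Finally, $d(o,x)\le d(\bar o,\bar x)$.
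\end{proof}

\subsection{Collapsibility}

A nonempty face is \emph{free} if exactly one face strictly contains it. An \emph{elementary collapse} deletes these two faces. We write $A\searrow A'$ if a sequence of elementary collapses, possibly empty, leads from $A$ to $A'$. A complex is \emph{collapsible} if it collapses onto a vertex. For subcomplexes $A$ and $B$ of a complex,
\begin{equation}\label{eq:glue}
A\searrow A'\supseteq A\cap B\quad\Longrightarrow\quad A\cup B\searrow A'\cup B,
\end{equation}
because no face of $B$ contains a deleted face.

\begin{lemma}\label{lem:simplex}
Let $v$ be a vertex of a simplex $F$, and let $D$ be a nonempty union of faces of $F$, each containing $v$. Then $F\searrow D$.
\end{lemma}

\begin{proof}
A face $\rho$ not containing $v$ lies in $D$ if and only if the join $v*\rho$ does. So the faces of $F$ that are not in $D$ split into pairs $(\rho,v*\rho)$ with $\rho\neq\emptyset$. Delete these pairs in order of decreasing dimension. When the turn of $\rho$ comes, the only remaining face that strictly contains it is $v*\rho$.
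\end{proof}

\section{Collapsing under an upper curvature bound}

Throughout this section $C$ is a polytopal complex with a $\CAT(k)$ metric $d$, and $o$ is a point of $C$. We consider two conditions:
\begin{compactenum}[(i)]
\item the star of every face is convex;
\item $d(o,x)<R_k$ for all $x\in C$.
\end{compactenum}
Condition (ii) is automatic for $k\le0$, and the star of the empty face is always convex.

\subsection{Facets ordered by distance}

Number the facets $F_1,\dots,F_n$ in any way such that
\[
d(o,F_1)\le d(o,F_2)\le\dots\le d(o,F_n),
\]
and put $C_j=F_1\cup\dots\cup F_j$.

\begin{lemma}\label{lem:key}
Assume {\rm (i)} and {\rm (ii)}. Let $j\ge2$, and let $p$ be a point of $F_j$ nearest to $o$. Then $F_j\cap C_{j-1}$ is a nonempty union of faces, each containing $p$.
\end{lemma}

\begin{proof}
It suffices to find, for each $i<j$, an index $h<j$ such that $F_h$ contains both $p$ and $\sigma:=F_i\cap F_j$. Indeed, $F_j\cap C_{j-1}$ is then the union of the resulting faces $F_j\cap F_h$.

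Let $q$ be a point of $F_i$ nearest to $o$, so that $d(o,q)\le d(o,p)$. If $q=p$, take $h=i$. Otherwise join $p$ to $q$ by a segment in the convex set $\St\sigma$. This set is a finite union of facets containing $\sigma$. One of them, say $F_h$, therefore contains interior points of the segment arbitrarily close to $p$. Since $F_h$ is closed, it contains $p$. By Lemma~\ref{lem:balls}, we have $d(o,F_h)<d(o,p)=d(o,F_j)$, and so $h<j$.
\end{proof}

\subsection{The discrete Hadamard--Cartan theorem}

\begin{theorem}\label{thm:simplicial}
If $C$ is simplicial and satisfies {\rm (i)} and {\rm (ii)}, then
\[
C=C_n\searrow C_{n-1}\searrow\dots\searrow C_1\searrow\text{a vertex}.
\]
\end{theorem}

\begin{proof}
For $j\ge2$, take $p$ as in Lemma~\ref{lem:key}, and let $v$ be any vertex of its carrier. Then $F_j\cap C_{j-1}$ is a nonempty union of faces containing $v$. Lemma~\ref{lem:simplex} gives $F_j\searrow F_j\cap C_{j-1}$, so $C_j\searrow C_{j-1}$ by \eqref{eq:glue}. By Lemma~\ref{lem:simplex} again, $C_1=F_1$ collapses onto a vertex.
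\end{proof}

\begin{rem}
For $k>0$, the statement in \cite{AB} asks that each facet lie in a ball of radius less than $R_k$. The proof there takes these balls to have a common centre, which is our condition (ii). The common centre is needed: a circle of length $2\pi$, cut into eight equal edges, is $\CAT(1)$ and has convex stars. On the other hand, the proof of Theorem~\ref{thm:simplicial} uses only that every facet \emph{meets} the open ball of radius $R_k$ about $o$.
\end{rem}

\subsubsection*{From vertex stars to all stars}

Theorem 1 of \cite{AB} is phrased with vertex stars, whereas their Theorem 3.2.1 assumes (i). For completeness we check that the two hypotheses agree. We use \cite[Proposition II.1.4]{BH}: in a $\CAT(k)$ space, points at distance less than $2R_k$ are joined by a unique segment, and every local geodesic of length at most $2R_k$ is a segment.

\begin{lemma}\label{lem:stars}
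Suppose that the metric is polyhedral and satisfies {\rm (ii)}. If all vertex stars are convex, then {\rm (i)} holds.
\end{lemma}

\begin{proof}
By (ii), all distances are less than $2R_k$. Hence segments are unique, and every local geodesic is a segment. A straight path in the relative interior of a facet is a local geodesic. By continuity, then, every straight path in a face is a segment of $C$. So if a convex set contains some vertices of a face, it contains their convex hull in that face.

We claim that a set $W$ of vertices lies in a face whenever any two of its members do. Let $|W|\ge2$ and $w\in W$. By induction there is a smallest face $\rho$ containing $W\setminus\{w\}$. The convex hull of $W\setminus\{w\}$ in $\rho$ lies in $\St w$ and contains a relative interior point of $\rho$. Some facet thus contains both $w$ and this point, hence $w$ and $\rho$. This proves the claim.

Now let $\sigma$ be a nonempty face, and let $x$ lie in $\St w$ for every vertex $w$ of $\sigma$. The claim applies to the vertices of $\sigma$ together with those of the carrier of $x$, and gives $x\in\St\sigma$. Thus $\St\sigma$ is the intersection of the stars of its vertices. It is convex because segments are unique.
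\end{proof}

\begin{cor}\label{cor:main}
A simplicial complex with a polyhedral $\CAT(0)$ metric and convex vertex stars is collapsible.
\end{cor}

\begin{proof}
Choose any point $o$, and apply Lemma~\ref{lem:stars} and Theorem~\ref{thm:simplicial}.
\end{proof}

\subsubsection*{Extension to polytopal complexes}

Lemmas~\ref{lem:key} and~\ref{lem:stars} were proved for polytopal complexes, so only Lemma~\ref{lem:simplex} has to be extended. This is a known consequence of line shellings \cite{BM}, cf.\ \cite[Lemma 3.2.7]{AB}. We include a proof, which follows the idea of Bruggesser and Mani.

\begin{lemma}\label{lem:polytope}
Lemma~\ref{lem:simplex} holds for every polytope $F$.
\end{lemma}

\begin{proof}
The statement is combinatorial, so we may work with euclidean polytopes. Place a polytope $P$ of positive dimension in an affine hyperplane missing the origin, and let $K$ be the cone over $P$. Let $G_1,\dots,G_s$ be the maximal proper faces of $P$, and let $z$ be a relative interior point of $P$. Inside the linear span of $P$, write $K=\{a_1\ge0,\dots,a_s\ge0\}$, where the linear form $a_i$ vanishes on $G_i$ and $a_i(z)=1$. For a vector $x$ in this span, put
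\[
V(P,x)\ :=\bigcup_{i\,:\,a_i(x)<0}G_i\ =\ \{y\in P:\ y+\varepsilon x\notin K\text{ for all }\varepsilon>0\}.
\]

We first show, by induction on $\dim P$, that $P\searrow V(P,x)$ whenever $x\notin K\cup(-K)$, that is, whenever the numbers $a_i(x)$ take both signs. Replace $x$ by a generic point near $x+\delta z$, with $\delta>0$ small, and renumber. This leaves $V(P,x)$ unchanged, and now $a_1(x)<\dots<a_s(x)$ and $V(P,x)=G_1\cup\dots\cup G_r$ with $1\le r<s$. Deleting the free face $G_s$ together with $P$ leaves $G_1\cup\dots\cup G_{s-1}$. If $\dim P=1$, we are done. Otherwise, for $r<j<s$, the vector $x_j:=x-a_j(x)z$ lies in the span of $G_j$ but not in $K\cup(-K)$. The two descriptions of $V$ give
\[
G_j\cap(G_1\cup\dots\cup G_{j-1})=G_j\cap V(P,x_j)=V(G_j,x_j).
\]
By induction and \eqref{eq:glue}, we can collapse away $G_{s-1},\dots,G_{r+1}$ in turn. This proves the assertion. Taking $x=v-\delta z$ for a vertex $v$ of $P$ and small $\delta>0$, we see that $P$ collapses onto the union of its proper faces containing $v$.

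Now let $D'\supsetneq D$ be any union of faces of $F$ containing $v$; initially $D'=F$. Choose a maximal face $P$ of $D'$ that is not in $D$. The other maximal faces of $D'$, and those of $D$, meet $P$ in proper faces containing $v$. By \eqref{eq:glue}, the collapse of $P$ just found is a collapse of $D'$. The result is a smaller union of faces containing $v$, and it still contains $D$. Repeat until $D$ is reached.
\end{proof}

\begin{theorem}\label{thm:polytopal}
Theorem~\ref{thm:simplicial} holds for polytopal complexes. If the metric is polyhedral, it is enough to assume {\rm (i)} for vertices.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:polytope} in place of Lemma~\ref{lem:simplex} in the proof of Theorem~\ref{thm:simplicial}. The second statement follows from Lemma~\ref{lem:stars}.
\end{proof}

\end{document}
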